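\documentclass[11pt]{article}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{prob}[defi]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\begin{document}
\title{On Non-Standard Spaces of Logarithmic Differential Forms in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
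\maketitle

\begin{abstract}
A space $L_{m+1,n}$ is an $n$-dimensional $\F_p$-vector space of logarithmic differential forms on the projective line in characteristic $p$ whose non-zero elements have $m+1$ poles and vanish only at infinity. Such spaces govern the equidistant lifts of $(\Z/p\Z)^n$-actions to characteristic $0$. For odd $p$ and $n\geq 2$, all known examples outside the case $(p,n)=(3,2)$ were \'etale pullbacks of the so-called standard spaces. It is shown that other spaces exist for every odd prime $p$ and every $n\geq 2$. This answers two questions of Matignon, Pagot and Turchetti. Moreover, $m+1$ is subject to no congruence condition modulo integers prime to $p$. In dimension $2$, explicit spaces with $m+1=p(p^2-p-1)$ and infinitely many inequivalent spaces with $m+1=p(p-1)^2$ are constructed. All of them come from polynomial solutions of the differential equation $ty'=y-y^p$.
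\end{abstract}

\section{Introduction}\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$. The problem list of the 2004 Leiden workshop on automorphisms of curves \cite[Question~7.5]{Lei04} asks for which $m$ and $n$ there is an $n$-dimensional $\F_p$-vector space of differential forms on $\PP^1_k$ in which every non-zero element can be written as
\begin{equation}\label{eq:shape}
\omega=\frac{df}{f}=\frac{dx}{P},\qquad f\in k(x)^\times,\quad P\in k[x],\quad \deg P=m+1.
\end{equation}
Thus the forms are logarithmic, have $m+1$ simple poles, and vanish only at $\infty$. Following Pagot \cite{Pag02}, such a vector space is called a \emph{space $L_{m+1,n}$}. The question comes from the local lifting problem. A space $L_{m+1,n}$ exists precisely when some action of $(\Z/p\Z)^n$ on $k[\![T]\!]$, with $m$ as its only ramification jump, lifts to characteristic $0$ with equidistant branch points; see the introduction of \cite{MPT25}.

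A necessary condition is that $m+1=\lambda p^{n-1}$ for an integer $\lambda$. Examples are hard to find because the shape $dx/P$ is not preserved by addition. Already for $n=2$, Pagot's criterion \cite[Prop.~7]{Pag02} consists of $\lambda(p-1)$ polynomial equations in only $2\lambda+2$ unknowns.

One construction, going back to Matignon \cite{Mat99}, works for all $p$ and $n$. It yields the \emph{standard} spaces: those with $\lambda=p-1$ whose poles are the non-zero elements of an $n$-dimensional $\F_p$-subspace of $k$. Further, any space may be pulled back along a polynomial $S$ with $S'\in k^\times$. This \emph{\'etale pullback} multiplies $\lambda$ by $\deg S$, which is $1$ or a multiple of $p$. If $\deg S=1$, the two spaces are called \emph{equivalent}. Hence an \'etale pullback of a standard space satisfies
\begin{equation}\label{eq:pullback}
\lambda=p-1\qquad\text{or}\qquad p(p-1)\mid\lambda.
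\end{equation}

For odd $p$, most other results have been negative. Pagot showed for $n=2$ that $\lambda=1$ and $\lambda=3$ do not occur, and that $\lambda=2$ requires $p=3$. Turchetti \cite{Tur15} found combinatorial restrictions on the poles. Matignon, Pagot and Turchetti \cite{MPT25} proved that there is no space $L_{\lambda p,2}$ with $p>3\lambda$. With the help of computer algebra they also classified the spaces $L_{12,2}$ and $L_{15,2}$ for $p=3$. These were the first spaces of dimension at least $2$ in odd characteristic that are not \'etale pullbacks of standard ones. They left the following two questions open \cite[\S 1]{MPT25}.

\begin{prob}\label{prob:main}\leavevmode
\begin{enumerate}[(i)]
\item Let $p\geq 5$. Does there exist a space $L_{\lambda p,2}$ which is not an \'etale pullback of a standard space?
\item Let $n\geq 3$. Does there exist a space $L_{\lambda p^{n-1},n}$ which is not an \'etale pullback of a standard space?
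\end{enumerate}
\end{prob}

For $p=2$, spaces with odd $\lambda>1$ are constructed in \cite{MPT25} in every dimension, so the problem concerns odd primes. We answer both questions affirmatively, for all odd $p$ and all $n$ (see Theorem~\ref{thm:general}).

\begin{thm}\label{thm:introgeneral}
Let $p$ be an odd prime, $n\geq 2$ and $r\geq p^{n-1}+n-1$. There exists a space $L_{\lambda p^{n-1},n}$ with
\[\lambda=p^{r-n}\,(p^{r+1}-p^r-1).\]
It is not an \'etale pullback of a standard space.
\end{thm}

Outside the case $(p,n)=(3,2)$, all previously known spaces of dimension at least $2$ satisfy $(p-1)\mid\lambda$. The theorem shows that this condition is necessary for no odd $p$ and no $n$. In fact, $\lambda$ takes every residue class modulo every integer prime to $p$ (Corollary~\ref{cor:congruence}).

In dimension $2$ there are much smaller examples, given by closed formulas (see Theorems~\ref{thm:cubic} and~\ref{thm:family}).

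\begin{thm}\label{thm:introtwo}
Let $p$ be an odd prime.
\begin{enumerate}[(i)]
\item There exists a space $L_{\lambda p,2}$ with $\lambda=p^2-p-1$.
\item There exist infinitely many pairwise inequivalent spaces $L_{\lambda p,2}$ with $\lambda=(p-1)^2$.
\end{enumerate}
None of these spaces is an \'etale pullback of a standard space.
\end{thm}

For $p=3$ the two values are $\lambda=5$ and $\lambda=4$, so both cases found in \cite{MPT25} have counterparts in every odd characteristic. The functions $f$ in \eqref{eq:shape} are explicit as well. In (i) they are $f=\prod_{j=1}^{p-1}(y_\xi-j)^j$, where $y_\xi$ is the Moore determinant of $\xi$, $x$ and $1+\theta x$. Here $\theta$ generates $\F_{p^3}$ over $\F_p$, and $\xi$ runs through a suitable plane in $\F_{p^3}$.

\paragraph{Structure of the paper.}
Section~\ref{sec:ode} reduces the construction of spaces $L_{m+1,n}$ to finding squarefree polynomial solutions of $ty'=y-y^p$. This equation is $\F_p$-linear in $y$, so the overdetermined system mentioned above is replaced by non-vanishing conditions. Section~\ref{sec:cubic} treats the simplest new case and proves Theorem~\ref{thm:introtwo}\,(i). In Section~\ref{sec:general} we use solutions with a single critical point, together with a character sum, to prove Theorem~\ref{thm:introgeneral} and its consequences. Section~\ref{sec:family} contains the proof of Theorem~\ref{thm:introtwo}\,(ii). In Section~\ref{sec:minimal} we show that the two values in Theorem~\ref{thm:introtwo} are minimal for this method, and we discuss what remains open.

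\section{Logarithmic Forms from a Differential Equation}\label{sec:ode}

From now on $p$ is odd. A polynomial is called squarefree if it has no multiple root in $k$. We first recall two results of Pagot \cite[Lemmes~5 and~6, Th\'eor\`eme~11]{Pag02}, in the formulation of \cite[\S\S 1--2]{MPT25}. They are not needed for the constructions, only for Corollaries~\ref{cor:congruence} and~\ref{cor:lift} and for Section~\ref{sec:minimal}.

\begin{thm}[Pagot]\label{thm:pagot}
Assume that a space $L_{m+1,n}$ exists.
\begin{enumerate}[(i)]
\item The integer $m+1$ is divisible by $p^{n-1}$.
\item There is a faithful action of $(\Z/p\Z)^n$ on $k[\![T]\!]$, with $m$ as its only ramification jump, which lifts to a finite extension of the Witt vectors $W(k)$ in such a way that all distances between distinct branch points are equal.
\end{enumerate}
\end{thm}

Let $t\in k[x]$ be a polynomial with $t'=1$. We consider the differential equation
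\begin{equation}\label{eq:ode}
t\,y'=y-y^p
\end{equation}
and denote by $\M(t)$ the set of its solutions in $k[x]$. This is an $\F_p$-vector space containing $\F_p$.

\begin{defi}
An $\F_p$-subspace $\Y\subseteq\M(t)$ is \emph{admissible of degree} $d\geq 1$ if all its non-zero elements are squarefree and have degree $d$. We then set
\[\Omega(\Y)\coloneqq\left\{\frac{y\,dx}{t}\ :\ y\in\Y\right\}.\]
\end{defi}

To integrate these forms we use the identity
\begin{equation}\label{eq:H}
\frac{H'(T)}{H(T)}=\frac{1}{1-T^{p-1}},\qquad\text{where}\quad H(T)\coloneqq\prod_{j=1}^{p-1}\left(1-\frac{T}{j}\right)^{j},
\end{equation}
from \cite[Lemma~3.3]{FHK24}. It holds because both sides vanish at $\infty$, have a simple pole with residue $j$ at each $j\in\F_p^\times$, and have no other poles.

\begin{prop}\label{prop:criterion}
Let $\Y\subseteq\M(t)$ be admissible of degree $d$ and of dimension $n$. Then $\Omega(\Y)$ is a space $L_{m+1,n}$ with $m+1=\deg t-d$.
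\end{prop}

\begin{proof}
The map $y\mapsto y\,dx/t$ is $\F_p$-linear and injective. Let $y\in\Y$ be non-zero. Since $y$ is not constant, both sides of \eqref{eq:ode} are non-zero. For $f=H(y)$, equation \eqref{eq:H} gives
\[\frac{df}{f}=\frac{y'\,dx}{1-y^{p-1}}=\frac{y\,y'\,dx}{y-y^p}=\frac{y\,dx}{t}.\]
By \eqref{eq:ode}, $y$ divides $ty'$. Being squarefree, $y$ is coprime to $y'$, so it divides $t$. Hence $y\,dx/t=dx/P$, where $P=t/y$ is a polynomial of degree $\deg t-d$.
\end{proof}

We therefore need polynomials $t$ for which $\M(t)$ is large. The next lemma provides them. It is known from the theory of minimal value set polynomials; see Mills \cite{Mil64} and Borges and Concei\c{c}\~ao \cite{BC13}. We write $x_i\coloneqq x^{p^i}$.

\begin{lem}\label{lem:multilinear}
Let $y=\Phi(x_0,\ldots,x_{N-1})$, where $\Phi$ is a polynomial over $k$ of degree at most $1$ in each of its $N$ variables. If $y(a)\in\F_p$ for all $a\in\F_{p^N}$, then $y\in\M(x-x^{p^N})$.
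\end{lem}

\begin{proof}
Write $y=\Phi_0+x_0\Phi_1$, where $\Phi_0$ and $\Phi_1$ involve only $x_1,\ldots,x_{N-1}$. Then $y'=\Phi_1$, and for $t=x_0-x_N$ we get
\[y-ty'=\Phi_0+x_N\Phi_1.\]
The right-hand side has degree at most $1$ in each of $x_1,\ldots,x_N$. So it equals $g^p$ for a polynomial $g$ of degree at most $1+p+\cdots+p^{N-1}<p^N$. The same bound holds for $\deg y$. For $a\in\F_{p^N}$ we have $g(a)^p=y(a)=y(a)^p$. Thus $g$ and $y$ agree at $p^N$ points, and $g=y$.
\end{proof}

\begin{ex}\label{ex:standard}
For $c\in\F_{p^n}$ let $y=cx_0+c^px_1+\cdots+c^{p^{n-1}}x_{n-1}$. As $y'=c$, these polynomials form an admissible subspace of $\M(x-x^{p^n})$ of degree $p^{n-1}$. The resulting space has $m+1=(p-1)p^{n-1}$, and its poles are the non-zero elements of $\F_{p^n}$. So it is standard.
\end{ex}

\begin{rem}
For $t=x-x^{p^N}$, the residue vectors of the forms in $\Omega(\Y)$ form a subcode of an extended BCH code, and all non-zero words of this subcode attain the BCH bound. Single words with the weights appearing in Sections~\ref{sec:cubic} and~\ref{sec:general} are known to arise from quadratic forms; see Li \cite{Li17} and the references there. Van der Geer and van der Vlugt \cite{GV96} used quadratic forms to construct subcodes of minimum weight words in certain trace codes. Let us also note that the solutions of \eqref{eq:ode} have $y'=\ell^p$ for a polynomial $\ell$. So they are points of Rosenlicht's unipotent group $y-y^p=t\ell^p$ \cite{Ros57}.
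\end{rem}

\section{An Explicit Space of Dimension Two}\label{sec:cubic}

Example~\ref{ex:standard} uses polynomials that are linear in the $x_i$. We now pass to quadratic ones, beginning with $N=3$. Fix $\theta\in\F_{p^3}\setminus\F_p$ and let $U\coloneqq\F_p+\F_p\theta$. For $\xi\in\F_{p^3}$ define the Moore determinant
\[
y_\xi\coloneqq\det\begin{pmatrix}
\xi & x_0 & 1+\theta x_0\\
\xi^p & x_1 & 1+\theta^p x_1\\
\xi^{p^2} & x_2 & 1+\theta^{p^2}x_2
\end{pmatrix}.
\]
It depends $\F_p$-linearly on $\xi$.

\begin{lem}\label{lem:cubic}
Let $\xi\in\F_{p^3}^\times$. Then $y_\xi$ lies in $\M(x-x^{p^3})$ and has degree $p^2+p$. If $\xi^{-1}\notin U$, then $y_\xi$ is squarefree.
\end{lem}

\begin{proof}
Each $x_i$ occurs in only one row, so $y_\xi$ has degree at most $1$ in it. For $x=a\in\F_{p^3}$, raising all entries to the $p$th power permutes the three rows cyclically. This permutation is even, so $y_\xi(a)\in\F_p$, and Lemma~\ref{lem:multilinear} applies. The total degree of $y_\xi$ in the $x_i$ is at most $2$, and the coefficient of $x_1x_2$ is $\xi(\theta^{p^2}-\theta^p)\neq0$. Hence $\deg y_\xi=p^2+p$.

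We now exhibit $p^2+p$ roots. Choose a generator $u=\beta+\gamma\theta$, with $\beta,\gamma\in\F_p$, for each of the $p+1$ lines in $U$. For $\alpha\in\F_p$ set
\[a=a(u,\alpha)\coloneqq\frac{\alpha\xi-\gamma}{u}.\]
Then $\beta a+\gamma(1+\theta a)=\alpha\xi$. This is a non-trivial relation with coefficients in $\F_p$, so it holds in all three rows of the matrix, and $y_\xi(a)=0$.

For fixed $u$, different values of $\alpha$ give different roots. Suppose that $a(u,\alpha)=a(\tilde u,\tilde\alpha)$, where $\tilde u=\tilde\beta+\tilde\gamma\theta$ generates another line. Clearing denominators, we obtain
\[\xi\,(\alpha\tilde u-\tilde\alpha u)=\gamma\tilde u-\tilde\gamma u=\gamma\tilde\beta-\tilde\gamma\beta\in\F_p^\times.\]
This forces $\xi^{-1}\in U$. So for $\xi^{-1}\notin U$ the $p(p+1)$ roots are distinct.
\end{proof}

\begin{thm}\label{thm:cubic}
Let $h\in\F_p[T]$ be irreducible of degree $2$. Then the forms
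\[\frac{y_\xi\,dx}{x-x^{p^3}},\qquad \xi\in h(\theta)^{-1}U,\]
constitute a space $L_{\lambda p,2}$ with $\lambda=p^2-p-1$. It is not an \'etale pullback of a standard space.
\end{thm}

\begin{proof}
Since $\theta$ has degree $3$ over $\F_p$, we have $h(\theta)\neq0$. Let $\xi=u_1/h(\theta)$ with $u_1\in U\setminus\{0\}$, and suppose that $\xi^{-1}=u_2\in U$. Then $h(\theta)=u_1u_2$. As $1,\theta,\theta^2$ are linearly independent over $\F_p$, this is a factorization of $h$ into two linear polynomials over $\F_p$, a contradiction.

By Lemma~\ref{lem:cubic}, the $y_\xi$ therefore form an admissible space of dimension $2$ and degree $p^2+p$. Proposition~\ref{prop:criterion} gives $m+1=p^3-p^2-p$. Finally, $\lambda\equiv-1 \bmod (p-1)$ violates \eqref{eq:pullback}.
\end{proof}

\begin{ex}
For $p=5$ one may take for $\theta$ a root of $T^3+T+1$, and $h=T^2+2$. This yields a space $L_{95,2}$ with poles in $\F_{125}$. For $p=3$ one obtains a space $L_{15,2}$ with poles in $\F_{27}$.
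\end{ex}

\section{Hermitian Polynomials and Spaces of Arbitrary Dimension}\label{sec:general}

This section contains the main result. Throughout, $q=p^r$, and $\Tr(T)\coloneqq T+T^p+\cdots+T^{p^{r-1}}$ is the polynomial which induces the trace map $\F_q\to\F_p$.

\begin{thm}\label{thm:general}
Let $n\geq2$ and $r\geq p^{n-1}+n-1$. Then $\M(x-x^{q^2})$ contains an admissible subspace $\Y$ of dimension $n$ and degree $p^{r-1}(q+1)$. The space $\Omega(\Y)$ is a space $L_{\lambda p^{n-1},n}$ with
\[\lambda=p^{r-n}(p^{r+1}-p^r-1),\]
and it is not an \'etale pullback of a standard space.
\end{thm}

Before giving the proof we draw two consequences.

\begin{cor}\label{cor:congruence}
Fix $n\geq2$, and let $\Lambda$ be the set of all $\lambda$ for which a space $L_{\lambda p^{n-1},n}$ exists.
\begin{enumerate}[(i)]
\item For every $M\geq 1$ prime to $p$, each residue class modulo $M$ contains infinitely many elements of $\Lambda$.
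\item The greatest common divisor of all $m+1$ for which a space $L_{m+1,n}$ exists is exactly $p^{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), choose $r\geq p^{n-1}+n-1$ with $p^{r+1}\equiv1\bmod M$. The value $\lambda_0$ given by the theorem is congruent to $-p^{2r-n}$, so it is invertible modulo $M$. Pulling back along $x+x^{pj}$ shows that $pj\lambda_0\in\Lambda$ for all $j\geq1$. These numbers meet each residue class infinitely often.

For (ii), note that $\Lambda$ contains $p-1$ by Example~\ref{ex:standard}, and that $\lambda_0\equiv-1\bmod(p-1)$. So the greatest common divisor divides $p^{n-1}$. Equality follows from Theorem~\ref{thm:pagot}\,(i).
\end{proof}

Theorem~\ref{thm:pagot}\,(ii) translates this into a statement about lifts.

\begin{cor}\label{cor:lift}
Let $n\geq 2$, and let $M$ be prime to $p$. Each residue class modulo $M$ contains infinitely many $m$ with the following property: some faithful action of $(\Z/p\Z)^n$ on $k[\![T]\!]$, with $m$ as its only ramification jump, lifts to characteristic $0$ with equidistant branch points.
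\end{cor}

The proof of Theorem~\ref{thm:general} rests on three lemmas. The first describes solutions of \eqref{eq:ode} for which being squarefree is a single condition in $\F_p$. For $(c,b)\in\F_q\times\F_{q^2}$ set
\[y_{c,b}\coloneqq\Tr\left(cx^{q+1}+bx^q+b^qx\right).\]
The map $(c,b)\mapsto y_{c,b}$ is $\F_p$-linear.

\begin{lem}\label{lem:hermitian}
The polynomial $y_{c,b}$ lies in $\M(x-x^{q^2})$. Let $c\neq0$ and $e\in\F_p$. Then $y_{c,b}+e$ has degree $p^{r-1}(q+1)$, and it is squarefree if and only if
\[\Tr\left(b^{q+1}/c\right)\neq e.\]
\end{lem}

\begin{proof}
The polynomial $y_{c,b}$ is a linear combination of the monomials $x_ix_{i+r}$, $x_{i+r}$ and $x_i$ with $0\leq i<r$. For $a\in\F_{q^2}$ the element $ca^{q+1}+ba^q+b^qa$ lies in $\F_q$, so $y_{c,b}(a)\in\F_p$. Lemma~\ref{lem:multilinear} with $N=2r$ gives the first claim.

For $c\neq0$ the leading monomial is $x_{r-1}x_{2r-1}$, of degree $p^{r-1}(q+1)$. Moreover,
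\[y_{c,b}'=cx^q+b^q=(cx+b)^q.\]
So the only possible multiple root of $y_{c,b}+e$ is $-b/c$. The claim follows from
\[y_{c,b}(-b/c)=\Tr\left(\frac{b^{q+1}}{c}-\frac{b^{q+1}}{c}-\frac{b^{q+1}}{c}\right)=-\Tr\left(\frac{b^{q+1}}{c}\right).\qedhere\]
\end{proof}

The other two lemmas allow us to meet many of these conditions simultaneously.

\begin{lem}\label{lem:independent}
Let $c_1,\ldots,c_K\in\F_q$ be distinct, where $K\geq 1$ and $q\geq Kp^K$. Then there is $c\in\F_q\setminus\{-c_1,\ldots,-c_K\}$ such that the $K$ elements $1/(c+c_i)$ are linearly independent over $\F_p$.
\end{lem}

\begin{proof}
For each non-zero $(\alpha_1,\ldots,\alpha_K)\in\F_p^K$, the rational function $\sum_i\alpha_i/(T+c_i)$ is non-zero, because the $c_i$ are distinct. Its numerator has degree at most $K-1$. So the number of values of $c$ to be excluded is at most
\[K+(K-1)(p^K-1)=(K-1)p^K+1<Kp^K.\qedhere\]
\end{proof}

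\begin{lem}\label{lem:characters}
Let $\gamma_1,\ldots,\gamma_K\in\F_q$ be linearly independent over $\F_p$, and let $b_1,\ldots,b_K\in\F_{q^2}$. Then there is $b\in\F_{q^2}$ with
\[\Tr\left(\gamma_i\,(b+b_i)^{q+1}\right)=1\qquad\text{for } i=1,\ldots,K.\]
\end{lem}

\begin{proof}
Let $\psi$ be a non-trivial additive character of $\F_p$. By orthogonality, the number $Z$ of such elements $b$ satisfies
\[p^KZ=\sum_{\alpha\in\F_p^K}\psi\Big(-\sum_i\alpha_i\Big)\,S_\alpha,\qquad
S_\alpha\coloneqq\sum_{b\in\F_{q^2}}\psi\Big(\Tr\sum_i\alpha_i\gamma_i(b+b_i)^{q+1}\Big).\]
We have $S_0=q^2$. Let $\alpha\neq0$. Then $\gamma\coloneqq\sum_i\alpha_i\gamma_i$ is non-zero. Setting $b_0\coloneqq\gamma^{-1}\sum_i\alpha_i\gamma_ib_i$, we get
\[\sum_i\alpha_i\gamma_i(b+b_i)^{q+1}=\gamma\,(b+b_0)^{q+1}+\delta,\]
where $\delta\in\F_q$ does not depend on $b$. The norm $b\mapsto b^{q+1}$ takes the value $0$ once, and each value in $\F_q^\times$ exactly $q+1$ times. Therefore
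\[|S_\alpha|=\Big|1+(q+1)\sum_{a\in\F_q^\times}\psi(\Tr(\gamma a))\Big|=|1-(q+1)|=q.\]
It follows that $p^KZ\geq q^2-(p^K-1)q$. The linear independence of the $\gamma_i$ implies $p^K\leq q$, so $Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call an $\F_p$-subspace $V\subseteq\F_q\times\F_{q^2}$ \emph{good} if each non-zero $(c,b)\in V$ satisfies $c\neq0$ and $\Tr(b^{q+1}/c)\neq0$. We construct good subspaces $V_j$ of dimension $j$ for $j=0,\ldots,n$, starting with $V_0=0$.

Let $V_j$ be given, with $j\leq n-1$. Set $K=p^j$, and let $(c_1,b_1),\ldots,(c_K,b_K)$ be all elements of $V_j$. The $c_i$ are distinct, since the first projection is injective on a good subspace. By the assumption on $r$,
\[Kp^K=p^{\,j+p^j}\leq p^{\,n-1+p^{n-1}}\leq q.\]
Choose $c$ by Lemma~\ref{lem:independent}. Then choose $b$ by Lemma~\ref{lem:characters}, applied to $\gamma_i=1/(c+c_i)$. Since $c\neq-c_i$ for all $i$, the pair $(c,b)$ does not lie in $V_j$. So $V_{j+1}\coloneqq V_j+\F_p(c,b)$ has dimension $j+1$.

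Every element of $V_{j+1}\setminus V_j$ has the form $\alpha\cdot(c+c_i,b+b_i)$ with $\alpha\in\F_p^\times$. Its first entry is non-zero, and
\[\Tr\left(\frac{\alpha^{q+1}(b+b_i)^{q+1}}{\alpha\,(c+c_i)}\right)=\alpha\Tr\left(\gamma_i(b+b_i)^{q+1}\right)=\alpha\neq0.\]
So $V_{j+1}$ is good, which completes the induction.

By Lemma~\ref{lem:hermitian}, the space $\Y=\{y_{c,b}:(c,b)\in V_n\}$ has dimension $n$ and is admissible of degree $p^{r-1}(q+1)$. By Proposition~\ref{prop:criterion}, $\Omega(\Y)$ is a space $L_{m+1,n}$ with
\[m+1=q^2-p^{r-1}(q+1)=p^{r-1}(p^{r+1}-p^r-1).\]
This gives the stated value of $\lambda$. It is congruent to $-1$ modulo $p-1$, and so it violates~\eqref{eq:pullback}.
\end{proof}

\begin{rem}
For $n=2$ the theorem holds for all $r\geq2$. Let $\theta$ generate $\F_q$ over $\F_p$, with minimal polynomial $g$, and let $h\in\F_p[T]$ be monic and irreducible of degree $r+1$. The partial fraction decomposition of $h/g$ has the form
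\[\frac{h(T)}{g(T)}=T+e-\sum_{i=0}^{r-1}\frac{\gamma^{p^i}}{T-\theta^{p^i}},\qquad e\in\F_p,\quad\gamma\in\F_q.\]
Choose $b\in\F_{q^2}$ with $b^{q+1}=\gamma$. For $\alpha\in\F_p$ we have
\[\alpha+e-\Tr\left(\frac{b^{q+1}}{\alpha-\theta}\right)=\frac{h(\alpha)}{g(\alpha)}\neq0.\]
By Lemma~\ref{lem:hermitian}, the polynomials $y_{1,0}+1$ and $y_{-\theta,b}+e$ span an admissible space. For $r=2$ this gives the value $\lambda=p^3-p^2-1$.
\end{rem}

\section{An Infinite Family of Spaces}\label{sec:family}

For given $\lambda$, the constructions above produce only finitely many spaces, since $t$ is fixed. We now let $t$ vary.

For $u,v\in k(x)^2$ write $[u,v]\coloneqq u_1v_2-u_2v_1$ and $v^\sigma\coloneqq(v_1^p,v_2^p)$, so that $[u^\sigma,v^\sigma]=[u,v]^p$. If $[u,v]\neq0$, Cramer's rule reads
\begin{equation}\label{eq:cramer}
Y=\frac{[u,Y]\,v-[v,Y]\,u}{[u,v]}\qquad\text{for all } Y\in k(x)^2.
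\end{equation}
The letter $\chi$ will denote a non-zero linear form in two variables with coefficients in $\F_p$. A vector $b\in k^2$ satisfies $[b,b^\sigma]\neq0$ if and only if $\chi(b)\neq0$ for all $\chi$. We begin by describing standard spaces of dimension $2$ in these terms.

\begin{lem}\label{lem:standard}
Let $b\in k^2$ with $D\coloneqq[b,b^\sigma]\neq0$, and set $z\coloneqq x\,b^\sigma-D^{p-1}x^p\,b$. There is $\beta\in k$ such that $(b^\sigma)^\sigma=\beta b^\sigma-D^{p-1}b$ and
\[z-z^\sigma=\varphi\, b^\sigma,\qquad\text{where}\quad\varphi\coloneqq x-\beta x^p+D^{p(p-1)}x^{p^2}.\]
The components of $z$ span a two-dimensional admissible subspace of $\M(\varphi)$, and the associated space of forms is standard.
\end{lem}

\begin{proof}
The formula for $(b^\sigma)^\sigma$ follows from \eqref{eq:cramer} and $[b^\sigma,(b^\sigma)^\sigma]=D^p$. Substituting it into $z-z^\sigma$ gives the second formula. As $z'=b^\sigma$, each $\chi(z)$ lies in $\M(\varphi)$. It has degree $p$ and a non-zero constant derivative, so the span is admissible, and $m+1=p^2-p$. The roots of $\varphi$ form a two-dimensional $\F_p$-subspace of $k$. A root $a$ is a pole of some form $\chi(z)\,dx/\varphi$ if and only if $z(a)\neq0$. Since $z(0)=0$ and $[b,z]=Dx$, this means $a\neq0$.
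\end{proof}

The next construction turns such a standard space into a non-standard one. Let $G$ be an anisotropic binary quadratic form over $\F_p$, that is, one without zeros in $\F_p^2\setminus\{0\}$. Let $b\in k^2$ satisfy
\begin{equation}\label{eq:parameters}
[b,b^\sigma]=1\qquad\text{and}\qquad G(b)\neq0,
\end{equation}
and take $z$, $\beta$ and $\varphi$ from Lemma~\ref{lem:standard}. Since $[z,z^\sigma]=x^p\varphi\neq0$, there is a unique $Y=(y_1,y_2)\in k(x)^2$ with
\begin{equation}\label{eq:lines}
[z,Y]=G(z)\qquad\text{and}\qquad[z^\sigma,Y]=G(z^\sigma).
\end{equation}
Geometrically, $Y$ is the intersection point of a line with its Frobenius conjugate.

\begin{thm}\label{thm:family}
The functions $y_1$ and $y_2$ are polynomials. They span a two-dimensional admissible subspace $\Y$ of $\M(t)$ for some $t$, and $\Omega(\Y)$ is a space $L_{\lambda p,2}$ with $\lambda=(p-1)^2$. It is not an \'etale pullback of a standard space. As $b$ varies, infinitely many equivalence classes occur.
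\end{thm}

\begin{proof}
We first compute $Y$. Write $G(u+v)=G(u)+\langle u,v\rangle+G(v)$, and set
\[w\coloneqq b^\sigma,\qquad\kappa\coloneqq G(b)\neq 0,\qquad\mu\coloneqq\langle b,w\rangle.\]
Then $G(w)=\kappa^p$ and $z=xw-x^pb$, so
\[G(z)=\kappa^px^2-\mu x^{p+1}+\kappa x^{2p},\qquad\langle z,w\rangle=2\kappa^px-\mu x^p.\]
Subtract the two equations \eqref{eq:lines}, use $z^\sigma=z-\varphi w$, and divide by $\varphi$. This gives
\[[w,Y]=\langle z,w\rangle-\kappa^p\varphi=\kappa^px+(\kappa^p\beta-\mu)x^p-\kappa^px^{p^2}.\]
The first equation in \eqref{eq:lines} says that $x^p[b,Y]=x[w,Y]-G(z)$, whence
\[[b,Y]=\kappa^p\beta x-\kappa x^p-\kappa^px^{p^2-p+1}.\]
By \eqref{eq:cramer}, $Y=[b,Y]\,w-[w,Y]\,b$. So $Y$ is polynomial, with leading term $\kappa^px^{p^2}b$. Using $w^\sigma=\beta w-b$, we find
\begin{equation}\label{eq:derivative}
Y'=\kappa^p\big(w^\sigma-x^{p^2-p}w\big)=\kappa^px^{-p}z^\sigma.
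\end{equation}
Thus each $\chi(Y)$ has degree $p^2$, and its derivative has degree $p^2-p$.

Next we construct $t$. As $G$ has coefficients in $\F_p$, equations \eqref{eq:lines} give
\[[z^\sigma,Y^\sigma]=G(z)^p=G(z^\sigma)=[z^\sigma,Y].\]
Together with \eqref{eq:derivative} this shows that $Y-Y^\sigma=tY'$ for some $t\in k(x)$. Since $[w,Y']=\kappa^p$ is a non-zero constant, $t$ is a polynomial. Differentiating and using $Y''=0$, we get $t'=1$. Hence all $\chi(Y)$ lie in $\M(t)$, and $\deg t=p^3-(p^2-p)$.

To see that $\chi(Y)$ is squarefree, let $a$ be a root of its derivative. By \eqref{eq:derivative} and $\chi(w^\sigma)\neq0$, we have $a\neq0$ and $\chi(z(a))^p=0$. Applying $\chi$ to $z-z^\sigma=\varphi w$ yields $\varphi(a)=0$, and therefore $z(a)\in\F_p^2$. Moreover, $z(a)\neq0$ because $[b,z(a)]=a$. So $z(a)$ spans the kernel of $\chi$, that is, $\chi=\alpha\,[z(a),\,\cdot\,]$ for some $\alpha\in\F_p^\times$. As $G$ is anisotropic,
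\[\chi(Y(a))=\alpha\,[z(a),Y(a)]=\alpha\,G(z(a))\neq0.\]
Hence $\Y$ is admissible of degree $p^2$. Proposition~\ref{prop:criterion} gives $m+1=p^3-2p^2+p$, so $\lambda=(p-1)^2$. This value is prime to $p$ and different from $p-1$, so it violates \eqref{eq:pullback}.

Finally, the quotient $y_1/y_2$ of the two basis forms takes the value $\tau=b_1/b_2$ at $\infty$. An affine substitution in $x$ does not change this value, and a change of basis moves it within its finite $\PGL_2(\F_p)$-orbit. So this orbit depends only on the equivalence class of the space. For every $\tau\in k\setminus\F_{p^2}$, a suitable multiple $b$ of $(\tau,1)$ satisfies \eqref{eq:parameters}. Thus infinitely many classes occur.
\end{proof}

\begin{rem}
For $p=3$ this gives a conceptual reason why there are infinitely many classes of spaces $L_{12,2}$, as found by computation in \cite{MPT25}. The parameter $\tau$ is inherited from the standard space of Lemma~\ref{lem:standard}.
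\end{rem}

\section{Minimality in Dimension Two}\label{sec:minimal}

Equation \eqref{eq:ode} cannot produce smaller non-standard examples than those of Theorem~\ref{thm:introtwo}, in the following sense.

\begin{prop}\label{prop:minimal}
Let $\Y\subseteq\M(t)$ be admissible of dimension $2$, so that $\Omega(\Y)$ is a space $L_{\lambda p,2}$. Assume that it is not an \'etale pullback of a standard space. Then $\lambda\geq(p-1)^2$. If $p-1$ does not divide $\lambda$, then $\lambda\geq p^2-p-1$.
\end{prop}

\begin{proof}
Let $Y=(y_1,y_2)$ be a basis of $\Y$, and let $d$ be the degree of $\Y$. Differentiating \eqref{eq:ode} gives $Y''=0$, so $Y'=\ell^\sigma$ for some $\ell\in k[x]^2$. By \eqref{eq:ode}, all $\chi(\ell)$ are non-zero of the same degree $s$, and $\deg t=pd-ps$. Hence $\lambda p=(p-1)d-ps$. So $d=ps_1$ for an integer $s_1$, and $s_1>s$ because $d>\deg y_1'$. We obtain
\begin{equation}\label{eq:lambda}
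\lambda=(p-1)s_1-s\geq(p-1)+(p-2)s.
\end{equation}

Suppose that $s=0$. Then $\ell\in k^2$ and $D\coloneqq[\ell,\ell^\sigma]\neq0$. The polynomial $S\coloneqq[\ell,Y]/D$ has derivative $1$. From $Y-Y^\sigma=t\ell^\sigma$ we get $[\ell^\sigma,Y]=[\ell^\sigma,Y^\sigma]=D^pS^p$. Then \eqref{eq:cramer} shows that $Y=z(S)$, and hence $t=\varphi(S)$, where $z$ and $\varphi$ are as in Lemma~\ref{lem:standard} for $b=\ell$. So $\Omega(\Y)$ is the pullback of a standard space along $S$, contrary to the assumption. Thus $s\geq1$.

The polynomials $\ell_1$ and $\ell_2$ are coprime. Indeed, at a common root $a$ we would have $Y(a)\in\F_p^2$ by \eqref{eq:ode}, and $a$ would be a multiple root of some $\chi(Y)$. So $\ell_1/\ell_2$ is a non-constant rational function of degree $s$.

Write $t=x-E^p$ with $E\in k[x]$, and set $v\coloneqq E\ell-Y$. Then $v^\sigma=x\ell^\sigma-Y$. Since $d>ps+1$, both components of $v$ have degree $s_1$. Moreover,
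\[[\ell,v^\sigma]=x[\ell,\ell^\sigma]+[\ell,v]\]
has degree at most $\max\{(p+1)s+1,\ s+s_1\}$. Dividing by $\ell_2v_2^p$, we see that $\ell_1/\ell_2-(v_1/v_2)^p$ vanishes at $\infty$ to order at least
\[\min\{p(s_1-s)-1,\ (p-1)s_1\}\geq p-1.\]
At $\infty$, the function $(v_1/v_2)^p$ differs from a constant by terms of order at least $p$. So $\ell_1/\ell_2$ takes its value at $\infty$ with multiplicity at least $p-1$, and $s\geq p-1$. Now \eqref{eq:lambda} gives $\lambda\geq(p-1)^2$. If $p-1$ does not divide $\lambda$, then it does not divide $s$. In that case $s\geq p$ and $\lambda\geq p^2-p-1$.
\end{proof}

While Problem~\ref{prob:main} is settled, the complete list of pairs $(m,n)$ requested in \cite{Lei04} remains unknown. Two questions seem to be the next steps. The first is whether every space of dimension at least $2$ has the form $\Omega(\Y)$. By Proposition~\ref{prop:minimal}, this would imply that no space $L_{\lambda p,2}$ exists for $\lambda<p-1$, whereas \cite{MPT25} proves this for $\lambda<p/3$. The second concerns $n\geq3$, where the values of $\lambda$ in Theorem~\ref{thm:general} are large and divisible by $p$. We do not know whether, for fixed $n\geq3$, there are spaces not coming from standard ones for which $\lambda$ is bounded by a polynomial in $p$.

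\begin{thebibliography}{MPT25}

\bibitem[BC13]{BC13}
H.~Borges and R.~Concei\c{c}\~ao.
On the characterization of minimal value set polynomials.
\emph{J. Number Theory} 133 (2013), 2021--2035.

\bibitem[B+04]{Lei04}
I.~Bouw, T.~Chinburg, G.~Cornelissen, C.~Gasbarri, D.~Glass, C.~Lehr, M.~Matignon, F.~Oort, R.~Pries and S.~Wewers.
Problems from the workshop on ``Automorphisms of Curves'' (Leiden, August, 2004).
arXiv:math/0411059.

\bibitem[FHK24]{FHK24}
F.~F\"urnsinn, H.~Hauser and H.~Kawanoue.
On Abel's problem about logarithmic integrals in positive characteristic.
arXiv preprint, 2024.

\bibitem[GV96]{GV96}
G.~van der Geer and M.~van der Vlugt.
Quadratic forms, generalized Hamming weights of codes and curves with many points.
\emph{J. Number Theory} 59 (1996), 20--36.

\bibitem[Li17]{Li17}
S.~Li.
The minimum distance of some narrow-sense primitive BCH codes.
\emph{SIAM J. Discrete Math.} 31 (2017), 2530--2569.

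\bibitem[Mat99]{Mat99}
M.~Matignon.
$p$-groupes ab\'eliens de type $(p,\ldots,p)$ et disques ouverts $p$-adiques.
\emph{Manuscripta Math.} 99 (1999), 93--109.

\bibitem[MPT25]{MPT25}
M.~Matignon, G.~Pagot and D.~Turchetti.
On the arithmetic and geometry of spaces $L_{m+1,n}$.
arXiv:2503.19533.

\bibitem[Mil64]{Mil64}
W.~H.~Mills.
Polynomials with minimal value sets.
\emph{Pacific J. Math.} 14 (1964), 225--241.

\bibitem[Pag02]{Pag02}
G.~Pagot.
$\F_p$-espaces vectoriels de formes diff\'erentielles logarithmiques sur la droite projective.
\emph{J. Number Theory} 97 (2002), 58--94.

\bibitem[Ros57]{Ros57}
M.~Rosenlicht.
Some rationality questions on algebraic groups.
\emph{Ann. Mat. Pura Appl.} 43 (1957), 25--50.

\bibitem[Tur15]{Tur15}
D.~Turchetti.
Equidistant liftings of elementary abelian Galois covers of curves.
arXiv:1510.06453.

\end{thebibliography}
\end{document}
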